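\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ZZ}[2]{\Z/#1\oplus\Z/#2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Torsion Subgroups over Quadratic Fields]{Torsion Subgroups of Elliptic Curves over Arbitrary Quadratic Fields in Elementary Abelian $2$-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

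\begin{abstract}
Let $E$ be an elliptic curve over a quadratic field $K$, and let $F$ be the compositum of the quadratic extensions of $K$. We prove that exactly $36$ groups occur as $E(F)_{\tors}$, and for each of them we give a necessary and sufficient condition on $K$. In particular we obtain the exact lists for $\Q(i)$ and $\Q(\sqrt{-3})$, which completes and corrects a theorem of Ejder.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, an elliptic curve $E$ over a number field $K$ has a finite torsion subgroup $E(K)_{\tors}$. The groups that arise were found by Mazur \cite{Mazur} for $K=\Q$, by Kamienny \cite{Kamienny} and Kenku and Momose \cite{KM} for quadratic fields, and by Derickx and Najman \cite{DN} for quartic fields. Najman \cite{Najman} gave the lists for the two fields $\Q(i)$ and $\Q(\sqrt{-3})$.

We are concerned with the torsion that $E$ acquires over the maximal elementary abelian $2$-extension
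\[
F=K(\sqrt{x}:x\in K).
\]
Write $\Phi(K)$ for the set of isomorphism classes of the groups $E(F)_{\tors}$, where $E$ runs over the elliptic curves defined over $K$. Laska and Lorenz \cite{LL} confined $\Phi(\Q)$ to a list of $31$ groups. Fujita \cite{Fujita1,Fujita2} then showed that $\Phi(\Q)$ is the following set $\cA$ of $20$ groups:
\begin{align*}
&\Z/n && (n=1,3,5,7,9,15),\\
&\ZZ{2}{2n} && (n=1,2,3,4,5,6,8),\\
&\ZZ{4}{4n} && (n=1,2,3,4),\\
&\ZZ{n}{n} && (n=3,6,8).
\end{align*}
Hamada \cite{Hamada} has since treated curves with rational $j$-invariant over the same extension of $\Q$.

The closest earlier work is that of Ejder \cite{Ejder}, on the two quadratic cyclotomic fields. Its main theorem states that $\Phi(\Q(i))\subset\cA$ and $\Phi(\Q(\sqrt{-3}))\subset\cA\cup\{\ZZ{2}{32}\}$, and it leaves open whether $\ZZ{2}{32}$ occurs. We know of no classification for any other quadratic field.

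Here we treat all quadratic fields $K=\Q(\sqrt D)$, with $D$ square-free. Let $\cB$ be the set of the $16$ groups in Table \ref{table}. In the table, $Y_M(N)$ is the modular curve of cyclic subgroups of order $N$ on which Galois acts by $\pm1$ modulo $M$.

\begin{table}[ht]
\begin{tabular}{l|l}
Group & Occurs over $K=\Q(\sqrt D)$ if and only if\\ \hline
$\Z/11$ & $Y_1(11)(K)\neq\emptyset$\\
$\Z/13$ & $Y_1(13)(K)\neq\emptyset$\\
$\Z/21$ & $Y_7(21)(K)\neq\emptyset$\\
$\ZZ{3}{9}$ & $Y_9(27)(K)\neq\emptyset$\\
$\ZZ{3}{15}$ & $D=13$\\
$\ZZ{5}{5}$ & $D=5$\\
$\ZZ{2}{14}$ & $Y_1(14)(K)\neq\emptyset$\\
$\ZZ{2}{18}$ & $Y_1(18)(K)\neq\emptyset$\\
$\ZZ{2}{20}$, \ $\ZZ{4}{20}$ & $Y_1(2,10)(K)\neq\emptyset$\\
$\ZZ{2}{24}$, \ $\ZZ{4}{24}$ & $Y_0(24)(K)\neq\emptyset$\\
$\ZZ{6}{12}$, \ $\ZZ{12}{12}$ & $Y_0(36)(K)\neq\emptyset$\\
$\ZZ{8}{16}$ & $|D|$ is a congruent number\\
$\ZZ{8}{24}$ & $Y_0(48)(K)\neq\emptyset$
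\end{tabular}
\medskip
\caption{The set $\cB$. The symbols $Y_0$ and $Y_1$ have their usual meaning.}\label{table}
\end{table}

We prove the following (see Theorem \ref{main} and Corollary \ref{cyclotomic}).
\begin{enumerate}
\item For every quadratic field $K$, the set $\Phi(K)$ consists of $\cA$ and of those groups of $\cB$ whose condition in Table \ref{table} holds.
\item All $36$ groups occur. The group $\ZZ{3}{15}$ is sporadic: it occurs only for $K=\Q(\sqrt{13})$ and $j(E)=11^3/2^3$.
\item $\Phi(\Q(i))=\cA$ and $\Phi(\Q(\sqrt{-3}))=\cA\cup\{\Z/21\}$.
\end{enumerate}
Thus $\ZZ{2}{32}$ occurs over no quadratic field, while $\Z/21$ has to be added to the list in \cite{Ejder} (see Remark \ref{21}).

The odd torsion is determined in \S\ref{s:odd}, from known results on quadratic and quartic points of modular curves. Those results do not suffice at the prime $2$, because a point of order $2^e$ in $E(F)$ need not come from a cyclic $2^e$-isogeny over $K$. In \S\ref{s:two} we show that, for $e\ge4$, the absence of such an isogeny forces three quadratic characters to coincide. The resulting equations are solved in \S\ref{s:dioph}, over all quadratic fields at once. This leads to the upper bound, Theorem \ref{upper}. The groups are realized in \S\ref{s:exist}. Several of the theorems we quote rest on computer calculations, but our own computations can be checked by hand.

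\section{Background}

Throughout, $K=\Q(\sqrt D)$ is a quadratic field, $\sigma$ is its non-trivial automorphism, and $G_L$ is the absolute Galois group of a field $L$. A subgroup of $E(\bar K)$ is \emph{$K$-rational} if it is stable under $G_K$. Isogenies are defined over the base field.

\begin{theorem}[\cite{Kamienny,KM}]\label{quadratic}
The torsion subgroup of an elliptic curve over a quadratic field is one of $\Z/n$ $(n\le18,\ n\neq17)$, $\ZZ{2}{2n}$ $(n\le6)$, $\ZZ{3}{3}$, $\ZZ{3}{6}$, $\ZZ{4}{4}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{DN}}]\label{quartic}
The torsion subgroup of an elliptic curve over a quartic field is one of $\Z/n$ $(n\le18$ or $n=20,21,22,24)$, $\ZZ{2}{2n}$ $(n\le9)$, $\ZZ{3}{3n}$ $(n\le3)$, $\ZZ{4}{4}$, $\ZZ{4}{8}$, $\ZZ{5}{5}$, $\ZZ{6}{6}$.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem and its tables]{OS}}]\label{OS}
The curve $Y_0(72)$ has no point of degree at most $2$ over $\Q$. All points of degree at most $2$ on $Y_0(63)$ and $Y_0(75)$ are CM points. The curve $Y_0(45)$ has exactly eight non-CM points of degree at most $2$.
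\end{theorem}

For the last count, see also \cite[\S4.1]{NN}. The next theorem describes the rational and quadratic points of $X_1(16)$, which has the model $y^2=f(t)$ with
\[
f(t)=t(1+t^2)(1+2t-t^2).
\]

\begin{theorem}[{see \cite[\S2]{DFK}}]\label{X16}
If $t\in K\setminus\{0,\pm1\}$ and $f(t)$ is a non-zero square in $K$, then $t\in\Q$ and $f(t)$ is not a square in $\Q$.
\end{theorem}

A positive integer $n$ is \emph{congruent} if $ny^2=x^3-x$ has a rational solution with $y\ne0$. Replacing $n$ by $-n$ does not change this condition. It is classical that $1$, $2$ and $3$ are not congruent.

\section{Elementary Abelian $2$-Extensions}\label{s:obs}

Let $E/K$ be an elliptic curve and put $T=E(F)_{\tors}$. We write $T_{(\ell)}$ for the $\ell$-primary part of $T$ and $T_{2'}$ for its odd part. For a character $\chi:G_K\to\{\pm1\}$, let
\[
T(\chi)=\{P\in T: gP=\chi(g)P\text{ for all }g\in G_K\}.
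\]
This is isomorphic to $E^\chi(K)_{\tors}$, where $E^\chi$ is the quadratic twist. We record six observations. The third is due to Laska and Lorenz \cite{LL}.

\begin{enumerate}
\item[(O1)] A torsion point lies in $T$ if and only if it is fixed by $g^2$ for all $g\in G_K$. A quadratic twist does not change $T$, and an isogeny of $2$-power degree does not change $T_{2'}$.

\item[(O2)] Two characters $\chi,\psi$ agree over some quadratic extension $L$ of $K$. Then $T(\chi)+T(\psi)$ embeds in $E^\chi(L)$, hence in one of the groups of Theorem \ref{quartic}.

\item[(O3)] For odd $\ell$, the group $T_{(\ell)}$ is the direct sum of its intersections with the $T(\chi)$. At most two of these are non-zero, since $E[\ell]$ has rank $2$. So $T_{(\ell)}$ is a direct sum of at most two cyclic groups, on each of which $G_K$ acts by $\pm1$. Dividing $E$ by one of them gives a curve with a $K$-rational cyclic subgroup of order $\#T_{(\ell)}$.

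\item[(O4)] If $E[m]\subset T$, then $\mu_m\subset F$ by the Weil pairing. So $\Gal(K(\mu_m)/K)$, a subgroup of index at most $2$ in $(\Z/m)^\times$, is killed by $2$. For an odd prime power $m$ this forces $m=3$, or $m=5$ and $D=5$. For $m=16$ it forces $D=2$.

\item[(O5)] If $T$ has a point of order $2^e$, $e\geq1$, then it has such a point $P$ with $2^{e-1}P\in E(K)$. Indeed, the pro-$2$ group $\Gal(F/K)$ fixes a non-zero element of the $\F_2$-vector space $2^{e-1}T[2^e]$.

\item[(O6)] If $E$ has CM, then $\#T_{2'}\le25$. To see this, let $L\subset F$ be finite over $K$ and take a prime of $L$ above $2$. Its residue field has at most $16$ elements. The reduction of $E$ there is good or additive. So the odd torsion of $E(L)$ injects either into a group of order at most $25$, by the Hasse bound, or into a component group of order at most $4$.
\end{enumerate}

\section{Rational Points on the Modular Curves $Y_M(N)$}\label{s:mod}

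For $M\mid N$ with $M>1$, let $Y_M(N)$ be the modular curve over $\Q$ attached to the group of matrices $\mat abcd\in\mathrm{GL}_2(\hat\Z)$ with $c\equiv0 \pmod N$ and $a\equiv\pm1\pmod M$. Matrices act on column vectors. If $e_1,e_2$ is a basis of a Tate module, $e_i/n$ denotes the corresponding point of order $n$. All the groups used here contain $-1$, and every $K$-point of one of these curves comes from an elliptic curve over $K$ whose Galois image lies in the group \cite[VI, Proposition 3.2]{DR}.

Let $G=\ZZ{m}{n}$, with $m\mid n$, belong to $\cA\cup\cB$. Put
\[
(m_0,n_0)=\begin{cases}(m,n)&\text{if $m$ is odd},\\ (m/2,n)&\text{if } m\equiv2\pmod 4,\\ (m/2,n/2)&\text{if } 4\mid m,\end{cases}
\qquad N=m_0n_0 .
\]
Let $M=1$ if $n\mid24$, let $M=8$ if $n=16$, and otherwise let $M$ be the one number among $5,7,9,11,13$ that divides $n$. Define
\[
H_G=\left\{\mat abcd\in\mathrm{GL}_2(\hat\Z):\ m_0\mid b,\ \ n_0\mid c,\ \ a\equiv\pm1\ (\mathrm{mod}\ M)\right\},
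\]
and let $Y_G$ be its modular curve. Dividing by $\langle e_2/m_0\rangle$ identifies $Y_G$ with $Y_M(N)$, or with $Y_0(N)$ when $M=1$. Wherever Table \ref{table} names a curve, that curve is $Y_G$.

\begin{lemma}\label{lower}
Let $G\in\cA\cup\cB$, and assume $D=5$ if $G=\ZZ55$. If the Galois image of $E/K$ lies in $H_G$, then $T$ has a subgroup isomorphic to $G$.
\end{lemma}

\begin{proof}
By (O1), the points $e_1/n$ and $e_2/m$ lie in $T$ exactly when every matrix of the image satisfies
\begin{equation}\label{square}
\begin{aligned}
a^2+bc&\equiv1,& c(a+d)&\equiv0&&\pmod n,\\
d^2+bc&\equiv1,& b(a+d)&\equiv0&&\pmod m.
\end{aligned}
\end{equation}
We have $n\mid N\mid bc$, and $a^2\equiv1\pmod n$ by the choice of $M$. If $m\ne5$, then $m\mid24$, so $d^2\equiv1\pmod m$. If $m=5$, the same holds because the determinant is $\pm1$ modulo $5$. Finally, if $m$ is even, then $c$ is even and hence so is $a+d$. The remaining two congruences follow.
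\end{proof}

\subsection{Three curves of genus one}

\begin{lemma}\label{infinite}
Let $Y$ be $Y_1(2,10)$, $Y_0(36)$ or $Y_0(24)$. If $Y(K)$ is not empty, then it is infinite.
\end{lemma}

\begin{proof}
The compactification $X$, with a cusp as origin, is respectively
\[
y^2=x^3+x^2-x,\qquad y^2=x^3+1,\qquad y^2=x(x+1)(x+4);
\]
see \cite{KN,Cremona}. The cusps are torsion points. The first two curves have six rational cusps and twelve cusps in all, defined over $\Q(\sqrt5)$ and $\Q(\sqrt{-3})$ respectively. The third has eight cusps, which make up $X(\Q)$. It suffices to show that $X(K)_{\tors}$ consists of cusps.

The first curve has $12$ points over $\F_9$ and $60$ over $\F_{49}$. The second has $36$ points over $\F_{25}$ and $48$ over $\F_{49}$. So in both cases $X(K)_{\tors}$ has order $6$ or $12$. If $X[2]\subset X(K)$, then $K$ is the field of the cusps and we are done. Otherwise, order $12$ would make the rational point of order $2$ divisible by $2$ in $X(K)$. Its halves have $y^2=-1\pm2i$ on the first curve and $y^2=-9\pm6\sqrt3$ on the second. These numbers have norms $5$ and $-27$, so they are not squares in the quadratic fields that they generate.

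The third curve has $32$ points over $\F_{25}$ and $64$ over $\F_{49}$, so $X(K)_{\tors}$ is a $2$-group. If it were larger than $X(\Q)$, a point of $X(\Q)\setminus2X(\Q)$ would lie in $2X(K)$. Such a point has $x\in\{2,-2,-1,-4\}$, and $x,x+1,x+4$ would all be squares in $K$ \cite[Theorem 4.2]{Knapp}. In each case their square roots generate a quartic field.
\end{proof}

\subsection{The curve $Y_5(45)$}

\begin{prop}\label{45}
The group $T$ contains $\ZZ{3}{15}$ if and only if $D=13$ and $j(E)=11^3/2^3$. No elliptic curve over $\Q$ with this $j$-invariant has a $\Q$-rational subgroup of order $3$.
\end{prop}

\begin{proof}
The curve $y^2=x^3+429x-10478$ has $j=11^3/2^3$, and its third division polynomial is
\[
3(x^2-26x-39)(x^2+26x+1573).
\]
The roots are $13\pm4\sqrt{13}$ and $-13\pm6\sqrt{-39}$. So two subgroups of order $3$ have field of definition $\Q(\sqrt{13})$, and the other two have field of definition $\Q(\sqrt{-39})$. This proves the last assertion.

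The universal curve over $Y_1(5)$ is $y^2+(1-t)xy-ty=x^3-tx^2$. The function $h=t-1/t$ is a coordinate on $X_0(5)$, with
\[
j=\frac{(h^2-12h+16)^3}{h-11},
\]
and the Atkin--Lehner involution sends $h-11$ to $125/(h-11)$. The point $h=3$ has $j=11^3/2^3$, and the $5$-isogenous point is $h=-37/8$.

View $Y_0(45)$ as classifying a point of $Y_0(5)$ together with an ordered pair of distinct subgroups of order $3$. Above each of $h=3$ and $h=-37/8$ we then have two points over $\Q(\sqrt{13})$ and two over $\Q(\sqrt{-39})$. They are not CM points, as $11^3/2^3$ is not integral. Hence they are the eight points of Theorem \ref{OS}.

Suppose that $T\supset\ZZ{3}{15}$. By (O3) and (O6), $E$ gives one of these eight points, and its image in $Y_0(5)$ lifts to $Y_1(5)(K)$. So $D\in\{13,-39\}$, and $h^2+4$ is a square in $K$. For $h=3$ and $h=-37/8$ we get $h^2+4=13$ and $h^2+4=65\cdot(5/8)^2$. Therefore $h=3$ and $D=13$.

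Conversely, the same computation shows that a curve over $\Q(\sqrt{13})$ with $j=11^3/2^3$ has two $K$-rational subgroups of order $3$, and a quadratic twist with a $K$-point of order $5$. So $T\supset\ZZ3{15}$.
\end{proof}

\section{Odd Torsion}\label{s:odd}

\begin{prop}\label{odd}
The group $T_{2'}$ is one of
\[
\Z/n\ \ (n=1,3,5,7,9,11,13,15,21),\quad \ZZ{3}{n}\ \ (n=3,9,15),\quad \ZZ55 .
\]
If $T_{(2)}\ne0$, then $T_{2'}$ is $\ZZ33$ or $\Z/n$ with $n\in\{1,3,5,7,9\}$.
\end{prop}

\begin{proof}
By (O3), (O4) and Theorem \ref{quadratic}, a non-zero $T_{(\ell)}$ with $\ell$ odd is cyclic of order $3,5,7,9,11$ or $13$, or it is $\ZZ33$, $\ZZ39$ or $\ZZ55$. Suppose that two such parts are non-zero, of exponents $q$ and $q'$. By (O2) and (O3), a point of order $qq'$ exists over a quartic field, so $qq'$ is $15$ or $21$. In particular, at most two odd primes occur.

For the first assertion it remains to exclude the subgroups $\ZZ3{21}$ and $\ZZ5{15}$. By (O3) they give $K$-points on $Y_0(63)$ and $Y_0(75)$. Then $E$ has CM by Theorem \ref{OS}, which contradicts (O6).

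If $T_{(2)}\neq0$, then $E(K)$ has a point of order $2$ by (O5), and this point lies in every $T(\chi)$. Theorem \ref{quadratic} now excludes points of order $11$ and $13$. Subgroups $\Z/15$, $\Z/21$, $\ZZ39$, $\ZZ55$ would give, by (O2), the groups $\Z/30$, $\Z/42$, $\ZZ3{18}$, $\ZZ5{10}$ over a quartic field. This contradicts Theorem \ref{quartic}.
\end{proof}

\begin{remark}\label{21}
Let $K=\Q(\sqrt{-3})$ and $\zeta^2-\zeta+1=0$. The Tate normal form for a point of order $7$ is $y^2+(1-c)xy-by=x^3-bx^2$, with $b=t^3-t^2$ and $c=t^2-t$. At $t=\zeta$ it is the elliptic curve
\[
E:\ y^2+2xy+\zeta y=x^3+\zeta x^2 .
\]
Here $c_4=16(1+\zeta)^2-48\zeta=0$. So $E$ has a model $y^2=x^3+\kappa$, on which $(0,\sqrt\kappa)\in E(F)$ has order $3$. Hence $E(F)$ has a point of order $21$.

The existence of such a CM curve is known; see \cite{CCRS}. It is a counterexample to \cite[Proposition 5.1]{Ejder}. That proposition depends on the assertion, quoted from \cite{Newman} as \cite[Theorem 5.3]{Ejder}, that a curve with $j=0$ has no point of prime order $p>3$ over a quadratic field.
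\end{remark}

\section{Solutions to Three Diophantine Problems}\label{s:dioph}

The results of this section will be used in \S\ref{s:restr}. Let $\cC$ be the elliptic curve $y^2=x^3-x$, so that $\cC(\Q)=\cC[2]$.

\begin{lemma}\label{trace}
Let $Q=(x,y)\in\cC(K)$ with $y\ne0$.
\begin{enumerate}
\item If $x+1$ is a square in $K$, then $x^\sigma=x$ or $x^\sigma=-1/x$.
\item If $x$ and $x+1$ are squares in $K$, then $x\in\Q$ and $|D|$ is congruent.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2$-descent map, given by $(x,x+1)$ modulo squares, takes the trace $Q+Q^\sigma\in\cC(\Q)$ to the norm of the image of $Q$. Its values at $O$, $(0,0)$, $(1,0)$, $(-1,0)$ are $(1,1)$, $(-1,1)$, $(1,2)$, $(-1,2)$. In case (1) the trace is therefore $O$ or $(0,0)$, and translation by $(0,0)$ sends $x$ to $-1/x$. In case (2) the trace is $O$, so $x\in\Q$ and $y\in\Q\sqrt D$.
\end{proof}

\begin{prop}\label{dioph32}
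There is no $t\in K\setminus\{0,\pm1\}$ such that $f(t)$ and
\[
f^*(t)=(1-t^4)(1-2t-t^2)
\]
are both non-zero squares in $K$.
\end{prop}

\begin{proof}
Suppose that there is, and put $\tau=(1+t)/(1-t)$. Then $\tau\ne0,\pm1$ and $f(\tau)=4f^*(t)/(1-t)^6$. By Theorem \ref{X16}, $t$ is rational, and both $f(t)$ and $f^*(t)$ lie in $D\Q^{\times2}$. Taking the product, we find that $t(1-t^2)(1-6t^2+t^4)\in\Q^{\times2}$. For $x=2t/(t^2-1)$ this gives
\[
x^3-x=\frac{2t(1-6t^2+t^4)}{(1-t^2)^3}\in2\Q^{\times2}.
\]
But $2$ is not congruent.
\end{proof}

For $k\neq0,\pm1$ we define the elliptic curve
\[
E_k:\ y^2=x(x+1)(x+k^2).
\]

\begin{prop}\label{dioph48}
Let $k\in K\setminus\{0,\pm1\}$ be such that $1-k$ and $k(1+k)$ are squares in $K$. Then $E_k$ has no $K$-rational subgroup of order $3$.
\end{prop}

\begin{proof}
Suppose that it has one. We first produce a second number $l$ with the same two properties as $k$. The formulas are those of the modular equation of degree $3$ of Legendre and Jacobi.

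The division polynomial $3x^4+4(1+k^2)x^3+6k^2x^2-k^4$ has a root $x\in K$, and $x\ne0,-1$. Its vanishing can be written as
\[
(k^2-2x^3-3x^2)^2=4x^3(x+1)^3 .
\]
So $z=(k^2-2x^3-3x^2)/(2x(x+1))$ satisfies $z^2=x(x+1)$. For $p=x+z$ we get $p^2=x(2p+1)$, whence $p\ne0,-1/2$, and
\[
k^2=x^2+2px(x+1)=\frac{p^3(p+2)}{2p+1}.
\]
Put
\[
r=\frac kp,\qquad s=r^2=\frac{p(p+2)}{2p+1},\qquad l=\frac{r^3}{p},\qquad q=\frac{p^2+p+1}{2p+1}.
\]
Then $k+l=2qr$ and $q^2=1-s+s^2$, and we obtain
\begin{equation}\label{modeq}
kl=s^2,\qquad (1\pm k)(1\pm l)=(q\pm r)^2,\qquad (1-k^2)(1-l^2)=(1-s)^4 .
\end{equation}
The conditions $s=1$ and $p^2=1$ are equivalent, and they would give $k^2=p^2s=1$. Hence $s\neq1$, $p\ne\pm1$ and $l\ne0,\pm1$. By \eqref{modeq}, $1-l$ and $l(1+l)$ are squares in $K$.

Next we determine the action of $\sigma$. Lemma \ref{trace}(1) applies to points of $\cC(K)$ with $x$-coordinates $-k$ and $-l$. It gives $k^\sigma\in\{k,-1/k\}$ and $l^\sigma\in\{l,-1/l\}$. In the first alternative the norm is positive, and in the second it is $-1$. Since $kl=s^2$ has positive norm, the same alternative holds for $k$ and $l$. So there is $\epsilon=\pm1$ with
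\[
k^\sigma=\epsilon k^\epsilon,\qquad l^\sigma=\epsilon l^\epsilon .
\]
Now \eqref{modeq} gives $s^\sigma=\pm s^\epsilon$ and $(1-s^\sigma)^4=(1-s^\epsilon)^4$. With the minus sign we would get $8s^\epsilon(1+s^{2\epsilon})=0$, that is, $r^4=-1$. This is impossible in a quadratic field, so $s^\sigma=s^\epsilon$.

Since $p^2=k^2/s$, the numbers $p^\sigma$ and $p^\epsilon$ have the same square. Replacing $p$ by $1/p$ in the formula for $s$ replaces $s$ by $1/s$. So both numbers are solutions $\xi$ of $2\xi(1-s^\epsilon)=s^\epsilon-\xi^2$, and it follows that $p^\sigma=p^\epsilon$.

Finally, let $\theta=k(2p+1)/p^2$. Then $\theta^\sigma=\epsilon\theta$; for $\epsilon=-1$ this is the identity $-p(p+2)/k=-\theta$. Consequently
\[
X=\theta^2=2(p+1/p)+5\qquad\text{and}\qquad W=2\theta(p-1/p)
\]
are rational, and $W\ne0$. They satisfy $W^2=X(X-1)(X-9)$. This is the curve 24a2 of \cite{Cremona}, whose only rational points are its four $2$-torsion points. We have reached a contradiction.
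\end{proof}

\section{Points of $2$-Power Order}\label{s:two}

For $x$ in a number field $L$, $x\neq0$, let $[x]:G_L\to\Z/2$ be the character of $L(\sqrt x)/L$. We use two elementary facts about homomorphisms $\phi,\psi$ from a group to $\Z/2$.
\begin{enumerate}
\item[(H1)] If both are non-zero, then $\phi(g)=\psi(g)=1$ for some $g$.
\item[(H2)] If $\phi\ne0$, and $\psi(g)=1$ whenever $\phi(g)=1$, then $\psi=\phi$.
\end{enumerate}
Hence if the pointwise product $\eta=\phi\psi$ is a homomorphism, then either $\eta=0$ and one of $\phi,\psi$ is zero, or $\phi=\psi=\eta\ne0$.

Let $A/L$ be an elliptic curve, let $f_1,f_2$ be a basis of its $2$-adic Tate module, and let $\nu\ge2$. The points $R=f_1/2^{\nu-1}$ and $S=f_2/2$ lie in $A(L)$ if and only if $G_L$ acts by matrices
\begin{equation}\label{shape}
\begin{pmatrix}a&2B\\2^{\nu-1}C&d\end{pmatrix},\qquad B,C\in\Z_2,\quad a\equiv1\pmod{2^{\nu-1}} .
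\end{equation}
In that case we define characters $G_L\to\Z/2$ by
\[
\beta=B\bmod2,\qquad \gamma=C\bmod 2,\qquad \eta=(a-1)/2^{\nu-1}\bmod2 .
\]

\begin{lemma}\label{kummer}
Suppose that $R,S\in A(L)$ and $\nu\ge3$. Then $A$ has a model $E_k$ over $L$ in which $S=(-1,0)$, $f_1/2=(0,0)$ and $x(f_1/4)=k$. In such a model,
\[
\beta=[1-k^2],\qquad\gamma=[x(R)],\qquad\eta=[x(R)+1].
\]
In particular, $\gamma=[k]$ and $\eta=[1+k]$ when $\nu=3$.
\end{lemma}

\begin{proof}
Write $A$ as $y^2=x(x+\alpha)(x+\alpha')$, with $f_1/2=(0,0)$ and $S=(-\alpha,0)$. Since $(0,0)\in2A(L)$, both $\alpha$ and $\alpha'$ are squares \cite[Theorem 4.2]{Knapp}. We scale them to $1$ and $k^2$. The halves of $(0,0)$ have $x=\pm k$, and we choose the sign of $k$ accordingly.

By \eqref{shape}, the Kummer cocycles of $R$ and $S$ are
\[
(g-1)\frac{f_1}{2^\nu}=\eta(g)\frac{f_1}2+\gamma(g)S,\qquad
(g-1)\frac{f_2}{4}=\beta(g)\frac{f_1}2+\frac{d-1}2S .
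\]
Under the Weil pairing on $A[2]$, the cocycle of $R$ pairs with a point $(x_0,0)$ to give $[x(R)-x_0]$. The cocycle of $S$ pairs with $S$ to give $[(-1)(-1+k^2)]$. See \cite[X, Theorem 1.1 and Proposition 1.4]{Silverman}. The three formulas follow.
\end{proof}

We return to $E/K$, and suppose that $T$ has a point of order $2^e$ with $e\ge2$. As in \cite{Fujita2} and \cite[\S10]{Ejder}, we compare the $2$-adic representations of isogenous curves. Choose $P$ as in (O5), and a basis $e_1,e_2$ of the $2$-adic Tate module with $P=e_1/2^e$. Let $\mat abcd$ be the matrix of $g\in G_K$. Then $c$ is even, $a$ and $d$ are odd, and by \eqref{square}
\begin{equation}\label{key}
a^2+bc\equiv1,\qquad c(a+d)\equiv0\pmod{2^e}.
\end{equation}
Let $u\ge0$ and $w\ge1$ be the least valuations of $b$ and of $c$ as $g$ varies. The value $\infty$ is allowed. When they are finite, $b/2^u\bmod2$ and $c/2^w\bmod2$ are non-zero characters of $G_K$.

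\begin{lemma}\label{chain}\leavevmode
\begin{enumerate}
\item We have $u+w\ge\min(e,3)$. For every positive integer $\nu\le u+w$, there is an isogeny of $2$-power degree from $E$ to a curve with a $K$-rational cyclic subgroup of order $2^\nu$.
\item If $w\le e-2$, then $c/2^w\bmod 2=[-1]$. If $E[2^h]\subset T$ and $u\le h-2$, then $b/2^u\bmod 2=[-1]$.
\item Let $2\le\nu\le e$, and let $\nu=u_0+w_0$ with $0\le u_0\le u$ and $0\le w_0\le w$. After a quadratic twist, $E$ has an isogeny of $2$-power degree to a curve $A$ on which $G_K$ acts by \eqref{shape}, with $B=b/2^{u_0}$ and $C=c/2^{w_0}$. In particular $A(K)\supset\ZZ{2}{2^{\nu-1}}$.
\item If moreover $3\le\nu<e$, then $\eta=\beta\gamma$. If also $\nu=u+w$, then $\beta=\gamma=\eta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u+w$ is finite, then by (H1) it is the valuation of $bc$ for some $g$. As $a^2\equiv1\pmod8$, the inequality follows from \eqref{key}. Rescaling $e_1$ by a power of $2$ moves factors of $2$ between $b$ and $c$, and every stable lattice is the Tate module of an isogenous curve. This gives the second claim.

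(2) Whenever the character in question takes the value $1$, we have $a+d\equiv0\pmod4$, by \eqref{key} or by \eqref{square} with $m=2^h$. Then $ad-bc\equiv-1\pmod4$, so $g$ moves $i$. Now apply (H2).

(3) Since $2^\nu\mid bc$, the entry $a$ is a character modulo $2^\nu$, and its square is trivial by \eqref{key}. So $a\equiv\pm1\pmod{2^{\nu-1}}$, and a quadratic twist removes the sign. The twist changes neither $u$, $w$ nor \eqref{key}. Take $f_1=2^{u_0-1}e_1$ and $f_2=e_2$.

(4) For $\nu\ge3$ we have $a^2+bc\equiv1+2^\nu(\eta+\beta\gamma)\pmod{2^{\nu+1}}$. So $\eta=\beta\gamma$ by \eqref{key}. If $\nu=u+w$, then $\beta$ and $\gamma$ are both non-zero.
\end{proof}

\section{Restrictions on the Torsion Subgroups}\label{s:restr}

\begin{prop}\label{32}
The group $T$ has no point of order $32$.
\end{prop}

\begin{proof}
Suppose that it has one, and apply Lemma \ref{chain} with $e=5$. If $u+w\ge5$, we find $\ZZ2{16}$ over $K$, contrary to Theorem \ref{quadratic}. So $u+w$ is $3$ or $4$. With $\nu=u+w$ we get a curve $A=E_k$ for which $\beta=\gamma=\eta\ne0$.

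\emph{The case $\nu=4$.} Here $x(2R)=k$. By the halving formula \cite[Theorem 4.2 and its proof]{Knapp}, there are square roots $r_1,r_2,r_3\in K$ of $k$, $k+1$, $k+k^2$ such that
\[
x(R)=(r_1+r_2)(r_1+r_3),\qquad x(R)+1=(r_1+r_2)(r_2+r_3).
\]
After changing all three signs if necessary, $r_3=r_1r_2$. Put $t=r_1/(1+r_2)$. Then $t\ne0,\pm1$, and
\[
r_1=\frac{2t}{1-t^2},\qquad r_2=\frac{1+t^2}{1-t^2}.
\]
Lemma \ref{kummer} gives
\begin{align*}
\beta&=[1-r_1^2]=[(1+2t-t^2)(1-2t-t^2)],\\
\gamma&=[t(1-t^2)],\\
\eta&=[(1-t^4)(1+2t-t^2)].
\end{align*}
Thus $[f(t)]=\gamma+\eta=0$ and $[f^*(t)]=\beta+\eta=0$. This contradicts Proposition \ref{dioph32}.

\emph{The case $\nu=3$.} Since $w\le3$, Lemma \ref{chain}(2) gives $\gamma=[-1]$. Hence
\[
[k]=[1+k]=[1-k^2]=[-1].
\]
So $x=-k$, $x-1$ and $x+1$ are squares in $K$, and $k\in\Q$ by Lemma \ref{trace}(2). It follows that $E_k$, $R$ and $S$ are defined over $\Q$. Therefore the action \eqref{shape}, the three characters and the formulas of Lemma \ref{kummer} all extend to $G_\Q$.

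On $G_{K(i)}$ both $B$ and $C$ are even. There \eqref{key} gives $a^2\equiv1\pmod{32}$, and as $a\equiv1\pmod4$ we get $a\equiv1\pmod{16}$. Every $g\in G_\Q$ has $g^2\in G_{K(i)}$, and the upper left entry of $g^2$ is $a^2+8BC$. So $a^2+8BC\equiv1\pmod{16}$ on $G_\Q$, which means that $\eta=\beta\gamma$ on $G_\Q$. Since $\eta\ne0$, we conclude that $\beta=\gamma$ on $G_\Q$. Then $k(1-k^2)$ is a non-zero rational square. This is impossible because $1$ is not congruent.
\end{proof}

\begin{prop}\label{48}
The group $T$ has no point of order $48$.
\end{prop}

\begin{proof}
Suppose that it has one, and apply Lemma \ref{chain} with $e=4$. By (O1), the curve $A$ of that lemma has a point of order $3$ over $F$. If $u+w\ge4$, we may take $A(K)\supset\ZZ28$. By (O2) and (O3) we then find $\ZZ2{24}$ over a quartic field, contrary to Theorem \ref{quartic}.

If $u+w=3$, then $A=E_k$ with $[k]=[1+k]=[1-k^2]$. So $k(1+k)$ and $1-k$ are squares in $K$, while $E_k$ has a $K$-rational subgroup of order $3$ by (O3). This contradicts Proposition \ref{dioph48}.
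\end{proof}

\begin{prop}\label{full}\leavevmode
\begin{enumerate}
\item If $E[4]\subset T$, then the discriminant of $E$ lies in $\pm K^{\times2}$.
\item If $E[8]\subset T$, then $E$ has an isogeny of $2$-power degree to a curve with a $K$-rational cyclic subgroup of order $16$.
\item If $T\supset\ZZ8{16}$, then $|D|$ is congruent.
\item $E[16]\not\subset T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $e=2$. If $u\ge1$, then $K(E[2])=K$. If $u=0$, then $K(E[2])=K(i)$ by Lemma \ref{chain}(2).

(2) Take $e=3$. By Lemma \ref{chain}(1) we may assume that $u+w=3$. Let $A=E_k$ be the curve obtained with $\nu=3$. One of $u,w$ is at most $1$, so by Lemma \ref{chain}(2) one of $[1-k^2]$ and $[k]$ equals $[-1]$. The curves $E_k$, $E_{1/k}$ and $E_{-k}$ are isomorphic over $K$. Replacing $k$ by $1/k$ or by $-k$, we may therefore assume that $1-k^2$ or $k$ is a square. For the new $k$, Lemma \ref{kummer} gives $\beta=0$ or $\gamma=0$. The least valuations of the two off-diagonal entries in \eqref{shape} now add up to at least $4$, and we rescale as in Lemma \ref{chain}(1).

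(3) Take $e=4$ and $\nu=3$, so that $\eta=\beta\gamma$. We claim that $(u_0,w_0)$ can be chosen so that $\beta,\gamma\in\{0,[-1]\}$. If $u\ge1$ and $w\ge2$, take $(1,2)$ and use Lemma \ref{chain}(2). If $u=0$, take $(0,3)$; then $\beta=[-1]\ne0$. If $w=1$, take $(2,1)$; then $\gamma=[-1]\ne0$. In the last two cases the other character is $0$ or $[-1]$, because $\beta\gamma$ is a homomorphism. This proves the claim.

Lemma \ref{kummer} now leaves four possibilities.
\[
\begin{array}{ccc|l|c}
\beta&\gamma&\eta&\text{squares in }K&x\\ \hline
0&0&0& k,\ \ 1+k,\ \ 1-k&1/k\\
0&[-1]&0& -k,\ \ 1+k,\ \ 1-k&-1/k\\
{[-1]}&0&0& k,\ \ 1+k,\ \ k-1&k\\
{[-1]}&[-1]&[-1]& -k,\ \ -1-k,\ \ 1-k&-k
\end{array}
\]
In each row $x-1$, $x$ and $x+1$ are non-zero squares in $K$. Apply Lemma \ref{trace}(2).

(4) Otherwise $D=2$ by (O4), which contradicts (3).
\end{proof}

\begin{theorem}\label{upper}
For every elliptic curve over a quadratic field, $T\in\cA\cup\cB$.
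\end{theorem}

\begin{proof}
If $T_{(2)}=0$, this is Proposition \ref{odd}. Otherwise $E(K)$ has a point of order $2$, so $E[2]\subset T$. By Propositions \ref{32} and \ref{full}(4),
\[
T_{(2)}\simeq\ZZ{2^h}{2^e},\qquad 1\le h\le3,\quad h\le e\le4 .
\]
By Proposition \ref{odd}, $T_{2'}$ is $0$, $\Z/3$, $\Z/5$, $\Z/7$, $\Z/9$ or $\ZZ33$. The curves provided by Lemma \ref{chain} have the same odd torsion over $F$ as $E$.

If $e\ge2$, one of them has all its $2$-torsion over $K$, and so have its quadratic twists. Theorem \ref{quadratic} then excludes $\Z/7$ and $\Z/9$.

If $e\ge3$, one of them has $\ZZ24$ over $K$. So $\Z/5$ would give $\ZZ2{20}$ over a quartic field, contrary to Theorem \ref{quartic}. Also, $\ZZ33$ would give a $K$-point of $Y_0(72)$, by Lemma \ref{chain}(1) and (O3), contrary to Theorem \ref{OS}.

If $e=4$, Proposition \ref{48} excludes $\Z/3$ as well.

What remains is nine groups with $T_{2'}=0$, six with $\Z/3$, three each with $\Z/5$ and $\ZZ33$, and one each with $\Z/7$ and $\Z/9$. These are the $23$ groups of even order in $\cA\cup\cB$.
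\end{proof}

\section{Existence of the Torsion Subgroups}\label{s:exist}

\begin{prop}\label{existA}
For every quadratic field $K$ we have $\cA\subset\Phi(K)$.
\end{prop}

\begin{proof}
For $\Z/15$, take a curve over $\Q$ that realizes this group in $\Phi(\Q)$. It has a $\Q$-rational subgroup of order $3$. Over $K$, Theorem \ref{upper} allows only $T=\Z/15$ or $\ZZ3{15}$, and Proposition \ref{45} excludes the second.

For any other $G=\ZZ mn$ in $\cA$, the curve $Y_G$ is one of
\[
Y_0(N)\ \ (N=1,2,3,4,6,8,9,12,16,18),\quad Y_1(N)\ \ (N=5,7,9,10),\quad Y_8(16).
\]
Each has genus $0$ and a rational cusp; the last is $Y_1(2,8)$. Let $N'$ be a common multiple of $N$ and of the exponents of all the groups in $\cA\cup\cB$. Up to sign, the geometric monodromy modulo $N'$ over $Y_G$ is the reduction of $H_G\cap\mathrm{SL}_2(\hat\Z)$. So Hilbert's irreducibility theorem provides $E/K$ whose Galois image lies in $H_G$ and contains, modulo $N'$ and up to sign,
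\[
U=\mat1{m_0}01\qquad\text{and}\qquad V=\mat10{n_0}1 .
\]
By Theorem \ref{upper}, $T\subset E[N']$, so $T$ is fixed by $U^2$, $V^2$ and $(UV)^2$. The first two conditions and the proof of Lemma \ref{lower} give
\[
\langle e_1/n,\ e_2/m\rangle\subset T\subset\langle e_1/(2n_0),\ e_2/(2m_0)\rangle .
\]
If $4\mid m$, the two sides agree. If $m$ is odd, then so is $n$. In this case $UV$ has order $3$ modulo $2$, so $T$ has odd order. If $m\equiv2\pmod4$, the left side has index $2$ in the right side. The upper left entry of $(UV)^2$ is then $1+3N+N^2\equiv1+n\pmod{2n}$, so $e_1/(2n)\notin T$. In all three cases $T\simeq G$.
\end{proof}

\begin{prop}\label{existB}
If the condition of Table \ref{table} for $G\in\cB$ holds, then $G\in\Phi(K)$.
\end{prop}

\begin{proof}
We first find $E$ with $T\supset G$. For $\ZZ3{15}$ use Proposition \ref{45}. In the other cases it suffices, by Lemma \ref{lower}, that $Y_G(K)\neq\emptyset$, and only two groups need an argument. For $\ZZ55$, the curve $Y_5(25)$ has genus $0$ \cite{JK} and a rational cusp. For $\ZZ8{16}$, the group $\cC(K)$ has a point of infinite order, because $|D|$ is congruent. If $x$ is the $x$-coordinate of its double, then $x-1$, $x$, $x+1$ are non-zero squares. For $k=1/x$ and $\nu=3$, Lemma \ref{kummer} gives $\beta=\gamma=\eta=0$. So the Galois image of $E_k$ lies in $H_G$.

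If $G$ is contained in no other group of $\cA\cup\cB$, Theorem \ref{upper} gives $T\simeq G$. The remaining groups are $\ZZ2{20}$, $\ZZ2{24}$, $\ZZ6{12}$ and $\ZZ4{24}$. For these, $Y_G(K)$ is infinite by Lemma \ref{infinite}. We show that $T$ is larger than $G$ at only finitely many of its points.

For the first three groups, a larger $T$ contains $E[4]$. Since $j-1728=c_6^2/\Delta$, Proposition \ref{full}(1) shows that the point then lifts to a $K$-point of one of the two double covers $z^2=\pm(j-1728)$ of $Y_G$. These covers ramify at the cusp $\infty$, whose width $m_0$ is odd. So they have genus at least $2$, and Faltings's theorem applies.

For $\ZZ4{24}$, a larger $T$ is $\ZZ8{24}$. By Proposition \ref{full}(2), $E$ is then isogenous to a curve that gives a point of $Y_0(48)(K)$. This set is finite, because the genus is $3$. Isogeny classes over $K$ are finite, non-CM curves with the same $j$-invariant are quadratic twists, and $K$ contains only finitely many CM invariants. So only finitely many values $j(E)$ arise.
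\end{proof}

\section{Main Result}

\begin{theorem}\label{main}
Let $K=\Q(\sqrt D)$ be a quadratic field and let $F$ be its maximal elementary abelian $2$-extension.
\begin{enumerate}
\item A group is isomorphic to $E(F)_{\tors}$ for some elliptic curve $E/K$ if and only if it lies in $\cA$, or it lies in $\cB$ and its condition in Table \ref{table} holds.
\item As $K$ and $E$ vary, the groups that occur are exactly the following $36$:
\begin{align*}
&\Z/n&&(n=1,3,5,7,9,11,13,15,21),\\
&\ZZ{2}{2n}&&(1\le n\le10\text{ or }n=12),\\
&\ZZ{3}{3n}&&(n=1,3,5),\\
&\ZZ{4}{4n}&&(1\le n\le6),\\
&\ZZ{6}{6n}&&(n=1,2),\\
&\ZZ{8}{8n}&&(n=1,2,3),\\
&\ZZ{n}{n}&&(n=5,12).
\end{align*}
\item $E(F)_{\tors}\simeq\ZZ3{15}$ if and only if $D=13$ and $j(E)=11^3/2^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Proposition \ref{45} and Theorem \ref{upper}.

(1) In view of Theorem \ref{upper} and Propositions \ref{existA} and \ref{existB}, it remains to show that the conditions of the table are necessary. For $\ZZ3{15}$, $\ZZ55$ and $\ZZ8{16}$, this is part (3), (O4) and Proposition \ref{full}(3) respectively.

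Let $T\simeq G$ be any other group of $\cB$, and let $M,N$ be as in \S\ref{s:mod}; then $M$ is odd. We need a curve isogenous to $E$ with a $K$-rational cyclic subgroup of order $N$, on which $G_K$ acts by $\pm1$ modulo $M$. This can be arranged one prime at a time. At odd primes use (O3), dividing by the smaller summand. The $2$-part of $N$ is $16$ for $\ZZ8{24}$, where Proposition \ref{full}(2) applies. In all other cases it equals the exponent of $T_{(2)}$ and is at most $8$, so (O5) or Lemma \ref{chain}(1) applies.

(2) The list is $\cA\cup\cB$. The curves $Y_1(11)$, $Y_1(14)$, $Y_1(2,10)$, $Y_0(24)$, $Y_0(36)$ and $Y_9(27)$ have genus $1$. The curves $Y_1(13)$ and $Y_1(18)$ have genus $2$. The curves $Y_7(21)$ and $Y_0(48)$ are hyperelliptic of genus $3$. For these facts see \cite{JK,Ogg}. Each curve has a rational cusp, hence a map of degree $2$ to $\mathbb P^1$ over $\Q$, and hence infinitely many quadratic points. Since $5$ is congruent, every condition of the table holds for some $K$.
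\end{proof}

\begin{corollary}\label{cyclotomic}
We have $\Phi(\Q(i))=\cA$ and $\Phi(\Q(\sqrt{-3}))=\cA\cup\{\Z/21\}$.
\end{corollary}

\begin{proof}
Let $D=-1$ or $-3$. We go through Table \ref{table}. The three conditions on $D$ fail. By \cite{Najman}, none of $\Z/11$, $\Z/13$, $\Z/14$, $\Z/18$, $\ZZ2{10}$ occurs over $K$, so the five curves $Y_1$ have no $K$-points.

The curves $X_0(24)$ and $X_0(36)$ and their twists by $-1$ and $-3$ have conductors $24,36,48,72$ or $144$, and all have rank $0$ \cite{Cremona}. By Lemma \ref{infinite}, $Y_0(24)(K)$ and $Y_0(36)(K)$ are empty, and therefore so is $Y_0(48)(K)$. All points of $Y_0(27)(K)$ are CM points \cite[\S4.2]{Ejder}, so $\ZZ39$ is excluded by (O3) and (O6).

There remains $\Z/21$. For $D=-1$, no $E(F)$ has a point of order $21$ by \cite[Proposition 5.4]{Ejder}. (The proof given there mentions the assertion about $j=0$ only in order to put $E$ in Tate normal form, which is possible for every $j$.) For $D=-3$, the group occurs by Remark \ref{21} and Theorem \ref{upper}.
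\end{proof}

\end{document}
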